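\documentclass{article}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\hfill $\square$}

\title{The limits of the Barnette-Goodey theorem: Not all projective fullerene graphs are Hamiltonian.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kardo\v s proved that 3-connected planar cubic graphs with faces of size at most 6 are Hamiltonian. He suggested that the same holds in the projective plane, apart from the Petersen graph. We disprove this: for every $n\equiv 10 \pmod{20}$ there is a non-Hamiltonian projective fullerene graph on $n$ vertices. In the plane, two faces of size larger than 6 suffice for an infinite family of non-Hamiltonian graphs.
\end{abstract}

\section{Introduction}

After Tutte \cite{tutte} found a non-Hamiltonian 3-connected planar cubic graph, attention turned to conditions on the faces that would restore Tait's conjecture. The two best-known candidates are now theorems. Kardo\v s \cite{kardos} proved the conjecture of Barnette and Goodey that it suffices for all faces to have size at most 6. Barnette's conjecture, that it suffices for all faces to have even size, was proved recently by OpenAI \cite{openai}; see also \cite{li}.

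In the concluding remarks of \cite{kardos} (we refer to the arXiv version), two further classes are proposed for which Hamiltonicity could be established by a similar technique. One consists of the projective-planar cubic graphs with faces of size at most 6, with the Petersen graph as the only exception. The other consists of the planar cubic graphs in which only a few faces are larger than hexagons. We show that neither class is Hamiltonian, even if finitely many exceptions are allowed.

A \emph{projective fullerene graph} is a 3-connected cubic graph embedded in the projective plane so that every face is a pentagon or a hexagon. These graphs appear in \cite{deza} under the name elliptic fullerenes; the smallest one is the Petersen graph. Our main result is

\begin{theorem}
For every $\ell\ge 0$ there is a cyclically 5-edge-connected projective fullerene graph $P_\ell$ on $10\ell+10$ vertices with the following properties.
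\begin{itemize}
\item If $\ell$ is even, then $P_\ell$ is not Hamiltonian, and its longest cycles miss exactly one vertex.
\item If $\ell$ is odd, then $P_\ell$ has exactly $20\cdot 12^{(\ell-1)/2}$ Hamilton cycles.
\end{itemize}
\label{th:main}
\end{theorem}

The graph $P_0$ is the Petersen graph. By Euler's formula, a cubic map with faces of size at most 6 and at least one face of size less than 6 lies on the sphere or on the projective plane. Thus the theorem of Kardo\v s does not extend to the only other surface on which pentagons can occur.

Individual non-Hamiltonian planar cubic graphs with few large faces have long been known \cite{ABHM,FY}. For the second class, the point of the following theorem is that the order is unbounded while the number of large faces stays at two.

\begin{theorem}
For every even $\ell\ge 0$ there is a non-Hamiltonian 3-connected planar cubic graph on $10\ell+42$ vertices with exactly two faces of size larger than 6. Both of these faces have size 11.
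\label{th:two}
\end{theorem}

Both families contain a nanotube of type $(5,0)$. Hamilton cycles in the fullerene graphs of this type were studied by Kutnar and Maru\v si\v c \cite{KM} and counted by Pivotto and Royle \cite{PR}. The layer-by-layer method we use, and the dependence of the count on the parity of the length of the tube, are already present in \cite{PR}. Our contribution is to close one end of the tube by a cross-cap, which turns this dependence into an obstruction.

Our results are negative, and they fall short of a full extension of \cite{kardos}: we do not determine all non-Hamiltonian projective-planar cubic graphs with faces of size at most 6.

In Section \ref{sec:pre} we construct the graphs and reduce both theorems to a counting formula, Theorem \ref{th:count}. The formula is proved in Section \ref{sec:pro}. No computer is needed.

\section{Preliminaries}
\label{sec:pre}

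\subsection{Poles and tubes}

A \emph{5-pole} is a graph with five pending edges, given in a cyclic order, in which every vertex has degree 3 when the pending edges are counted. A \emph{covering} of a 5-pole is a set of vertex-disjoint paths that together contain all its vertices, each path starting and ending with a pending edge. A covering consists of one or two paths.

A covering by one path is \emph{narrow} if its two pending edges are consecutive in the cyclic order.

A covering by two paths leaves exactly one pending edge unused, which we call its \emph{hole}. Let $e_1,e_2,e_3,e_4$ be the other pending edges, listed in the cyclic order starting after the hole. The covering is
\begin{itemize}
\item \emph{nested} if it joins $e_1$ to $e_4$ and $e_2$ to $e_3$;
\item \emph{parallel} if it joins $e_1$ to $e_2$ and $e_3$ to $e_4$;
\item \emph{crossed} if it joins $e_1$ to $e_3$ and $e_2$ to $e_4$.
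\end{itemize}
For a 5-pole $B$, let $a(B)$, $n(B)$, $p(B)$ and $c(B)$ denote the numbers of its narrow, nested, parallel and crossed coverings, respectively.

We now attach a capped tube of length $\ell\ge 0$ to $B$. All second coordinates below belong to $\mathbb{Z}_{10}$.
\begin{itemize}
\item $C_0$ is the 5-cycle on the vertices $(0,x)$ with $x$ even, in which $(0,x)$ is adjacent to $(0,x+2)$.
\item For $1\le i\le \ell$, $C_i$ is the 10-cycle on the vertices $(i,x)$, in which $(i,x)$ is adjacent to $(i,x+1)$.
\item For $0\le i\le\ell$ and $x\equiv i \pmod 2$, the vertex $(i,x)$ is incident to the \emph{spoke} of \emph{level} $i$ at \emph{position} $x$. For $i<\ell$ this spoke joins $(i,x)$ to $(i+1,x)$.
\end{itemize}
The five spokes of level $\ell$ are identified with the pending edges of $B$, respecting the cyclic order. We denote the resulting cubic graph by $T_\ell(B)$.

\begin{theorem}
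Let $B$ be a 5-pole. The number of Hamilton cycles of $T_\ell(B)$ is
$$
\begin{array}{ll}
2^\ell a(B)+12^{\ell/2}\,\bigl(p(B)+c(B)\bigr) & \text{if $\ell$ is even,}\\[3pt]
2^\ell a(B)+4\cdot 12^{(\ell-1)/2}\,\bigl(n(B)+c(B)\bigr) & \text{if $\ell$ is odd.}
\end{array}
$$
In particular, $T_\ell(B)$ is Hamiltonian if and only if $T_{\ell+2}(B)$ is.
\label{th:count}
\end{theorem}

Let $B_1$ be a 5-cycle with one pending edge at each vertex, ordered along the cycle. Then $a(B_1)=n(B_1)=5$ and $p(B_1)=c(B_1)=0$. The formula gives 5 Hamilton cycles for the pentagonal prism $T_0(B_1)$ and 30 for the dodecahedron $T_1(B_1)$, as it should.

\subsection{Closing the tube by a cross-cap}

The \emph{pentagram} $B_2$ is the 5-pole with vertices $b_x$, $x\equiv\ell\pmod 2$, in which $b_x$ is adjacent to $b_{x+4}$ and is incident to the pending edge at position $x$. We set
$$P_\ell=T_\ell(B_2).$$
This graph has $10\ell+10$ vertices.

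\begin{lemma}
The graph $P_\ell$ has an embedding in the projective plane with six pentagonal faces and $5\ell$ hexagonal faces.
\label{le:emb}
\end{lemma}

Proof. Consider $G=T_{2\ell+1}(B_1)$, and name the vertices of $B_1$ as $(2\ell+2,x)$ with $x$ odd. Draw $G$ on the unit sphere with $(i,x)$ at longitude $2\pi x/10$, the spokes along meridians, and the cycles along parallels placed symmetrically about the equator $C_{\ell+1}$. There are six pentagons around each pole of the sphere, and the other $10\ell$ faces are hexagons.

The antipodal map sends $(i,x)$ to $(2\ell+2-i,x+5)$. It sends the spoke of level $i$ at position $x$ to a segment of level $2\ell+1-i$ at position $x+5$. Since $x\equiv i \pmod 2$, these last two numbers have the same parity, so the segment is a spoke. Hence the antipodal map preserves the drawing, and it maps no face to itself. The quotient is therefore a graph in the projective plane with six pentagons and $5\ell$ hexagons.

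The quotient consists of the cycles $C_0,\dots,C_\ell$, the spokes of levels $0,\dots,\ell$, and the image of the equator. Each vertex of this image has a unique representative $(\ell+1,x)$ with $x\equiv\ell\pmod 2$; call it $b_x$. The neighbors $(\ell+1,x\pm1)$ are identified with $(\ell+1,x\mp4)$, so $b_x$ is adjacent to $b_{x-4}$ and $b_{x+4}$. Thus the quotient is $P_\ell$. \ep

\bigskip

An edge-cut is \emph{cyclic} if each of its two sides contains a cycle.

\begin{lemma}
The graph $P_\ell$ has no cyclic edge-cut with fewer than five edges. In particular, it is 3-connected.
\label{le:con}
\end{lemma}

Proof. This is well known for the Petersen graph, so let $\ell\ge1$. Write $C_{\ell+1}$ for the 5-cycle of $B_2$. Suppose that a smallest cyclic edge-cut has at most four edges. No two of them share a vertex, since otherwise moving that vertex to the other side would give a smaller cyclic cut.

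Call $C_i$ \emph{split} if it meets both sides. A split cycle contains at least two cut-edges, and they divide it into arcs with at least two vertices each. Two consecutive cycles that are not split lie on the same side, because five spokes join them. Hence either one or two cycles are split.

Suppose that exactly one cycle $C_i$ is split. If all other cycles lie on the same side, then the opposite side is a proper part of $C_i$ and contains no cycle. Otherwise $C_i$ is a 10-cycle, and $C_{i-1}$ and $C_{i+1}$ lie on different sides. The spokes along $C_i$ lead alternately to these two cycles, so an arc with $t$ vertices is incident to at least $\lfloor t/2\rfloor$ spokes of the cut. This gives at least four spokes in addition to the cut-edges of $C_i$, a contradiction.

Suppose that two cycles are split. Then the cut contains no spoke. As there are at least three cycles, some split cycle is consecutive to a cycle that is not split. Every arc of the former is joined to the latter by a spoke, so some spoke belongs to the cut, a contradiction.

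Finally, in a simple cubic graph every edge-cut with at most two edges is cyclic, and the vertex-connectivity equals the edge-connectivity. \ep

\begin{lemma}
Theorem \ref{th:count} implies Theorem \ref{th:main}.
\end{lemma}

Proof. By Lemmas \ref{le:emb} and \ref{le:con}, $P_\ell$ is a cyclically 5-edge-connected projective fullerene graph. We list the coverings of $B_2$, shifting the positions so that they are even. The cycle of $B_2$ is then $b_0b_4b_8b_2b_6$.

A covering by one path omits one edge of this cycle. Its ends are at positions differing by 4, so it is not narrow, and $a(B_2)=0$.

A covering by two paths with the hole at position 0 uses both cycle edges at $b_0$, and exactly one cycle edge at each other vertex. Its paths must be $b_6b_0b_4$ and $b_8b_2$. It joins position 2 to position 8 and position 4 to position 6, so it is nested. By symmetry, $n(B_2)=5$ and $p(B_2)=c(B_2)=0$.

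The numbers of Hamilton cycles now follow from Theorem \ref{th:count}.

It remains to find a cycle missing one vertex. Take a narrow covering of the capped tube, with ends at positions $x$ and $x+2$; it exists by Lemma \ref{le:one} below. The vertices $b_x$ and $b_{x+2}$ are at distance two on the cycle of $B_2$. Joining them by the path $b_xb_{x+4}b_{x+8}b_{x+2}$ gives a cycle that misses only $b_{x+6}$. \ep

\subsection{Closing the tube by a planar graph}

We use the following classical condition.

\begin{theorem}[Grinberg \cite{grin}]
Let $C$ be a Hamilton cycle of a plane graph. Then the sum of $|f|-2$ over the faces $f$ inside $C$ equals the same sum over the faces outside $C$.
\label{th:grin}
\end{theorem}

\begin{lemma}
Theorem \ref{th:count} implies Theorem \ref{th:two}.
\end{lemma}

Proof. Let $uv$ be an edge of the icosahedron, and let $r$ and $s$ be the two common neighbors of $u$ and $v$. Deleting $uv$ creates the quadrangular face $rusv$. Take two copies of this graph, with vertices $u_1,v_1$ and $u_2,v_2$, and identify their vertices $r$ and also their vertices $s$. The result can be drawn in the plane so that its only non-triangular faces are $rv_1su_2$ and $rv_2su_1$.

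Add the edge $v_1u_2$ in the first of these faces. In the second, add a vertex $z$ adjacent to all four boundary vertices. We obtain a simple triangulation $D$ on 23 vertices. The vertices $r$ and $s$ have degree 11, the vertex $z$ has degree 4, and the other twenty vertices have degree 5.

The dual $G_0$ of $D$ is a 3-connected planar cubic graph on 42 vertices. The quantity $|f|-2$ is divisible by 3 for every face $f$ of $G_0$ except the quadrangle. By Theorem \ref{th:grin}, $G_0$ is not Hamiltonian. (Non-Hamiltonian graphs of this order and kind are classical, see \cite{ABHM,FY}; we claim no novelty for $G_0$.)

Let $w$ be the vertex antipodal to $u$ in the first icosahedron. The closed neighborhoods of $u$ and $w$ in the icosahedron are disjoint, and that of $u$ contains $v$, $r$ and $s$. Hence $w$ and its five neighbors all have degree 5 in $D$. In $G_0$ they correspond to a pentagon $C_0$ surrounded by five pentagons. Removing $C_0$ leaves a 5-pole $B$ with $G_0=T_0(B)$. By Theorem \ref{th:count}, $T_\ell(B)$ is not Hamiltonian for any even $\ell$.

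The graph $T_\ell(B)$ is planar and has $10\ell+42$ vertices. Its dual arises from $D$ by inserting $\ell$ concentric 5-cycles between $w$ and its neighbors, with consecutive 5-cycles joined as in an antiprism. This is again a simple triangulation, so $T_\ell(B)$ is 3-connected. The inserted vertices and the former neighbors of $w$ have degree 5 or 6, and all other degrees are unchanged. Thus the two faces of size 11 are the only faces of size larger than 6. \ep

\section{Proof of Theorem \ref{th:count}: Following a Hamilton cycle through the tube}
\label{sec:pro}

Let $A_i$ be the 5-pole formed by the cycles $C_0,\dots,C_i$ and the spokes of levels $0,\dots,i$, the spokes of level $i$ being pending. We determine the coverings of $A_i$ by induction on $i$.

\subsection{Crossing one layer}

Let $i\ge1$ and consider a covering of $A_i$. Its restriction to $A_{i-1}$ is a covering of $A_{i-1}$. Call a vertex of $C_i$ an \emph{entry} if it is incident to a used spoke of level $i-1$, and an \emph{exit} if it is incident to a used spoke of level $i$.

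Every vertex is incident to exactly one unused edge. Therefore the unused edges of $C_i$ form a matching whose vertices are precisely the entries and the exits. Each edge of $C_i$ joins a vertex with a spoke of level $i-1$ to a vertex with a spoke of level $i$. So every entry $x$ is matched to one of the exits $x-1$ and $x+1$, and there are as many exits as entries. In particular, the coverings of $A_i$ and of $A_{i-1}$ have the same number of paths.

Conversely, start with a covering of $A_{i-1}$, match its entries to distinct neighbors on $C_i$, and use all other edges of $C_i$ together with the spokes at the matched vertices. This gives a covering of $A_i$ unless it creates a cycle.

\subsection{Coverings by one path}

\begin{lemma}
Every covering of $A_i$ by one path is narrow. For each pair of consecutive pending edges there are exactly $2^i$ coverings by one path using this pair.
\label{le:one}
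\end{lemma}

Proof. A covering of $A_0$ by one path omits one edge of $C_0$, so the statement holds for $i=0$.

Let $i\ge1$, and take a narrow covering of $A_{i-1}$ with entries $x$ and $x+2$. They cannot both be matched to $x+1$. If they are matched to $x-1$ and $x+3$, then the path $x,x+1,x+2$ of $C_i$ closes a cycle.

In the two remaining cases the exits are $x-1,x+1$ or $x+1,x+3$. In each of them, both remaining arcs of $C_i$ join an entry to an exit, so we obtain a narrow covering of $A_i$.

Hence $A_i$ has $5\cdot2^i$ coverings by one path, all narrow. By rotational symmetry they are distributed equally among the five pairs. \ep

\subsection{Coverings by two paths}

Put $N_{2j}=12^j$ and $N_{2j+1}=4\cdot12^j$ for $j\ge0$.

\begin{lemma}
Every covering of $A_i$ by two paths is nested if $i$ is even, and parallel if $i$ is odd. There are exactly $N_i$ such coverings with a given hole.
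\label{le:pair}
\end{lemma}

Proof. The only covering of $A_0$ with the hole at position 0 consists of the paths $8,0,2$ and $4,6$. It is nested.

Let $i\ge1$, and take a nested or parallel covering of $A_{i-1}$. Shift the positions so that its hole is 0 and the entries are $2,4,6,8$. A nested covering joins 2 to 8 and 4 to 6. A parallel covering joins 2 to 4 and 6 to 8.

Four of the positions $1,3,5,7,9$ are exits, and the fifth is the new hole $y$. The matching is determined by $y$: an entry $x<y$ is matched to $x-1$, and an entry $x>y$ to $x+1$. The following table lists the remaining arcs of $C_i$ and, for each type of the old covering, the pairs of exits that become joined.

\begin{center}
\begin{tabular}{|c|l|c|c|}\hline
$y$ & arcs of $C_i$ & old covering nested & old covering parallel\\\hline\hline
1 & 3-4,\; 5-6,\; 7-8,\; 9-0-1-2 & $\{3,5\},\{7,9\}$ & $\{9,3\},\{5,7\}$\\\hline
3 & 2-3-4,\; 5-6,\; 7-8,\; 9-0-1 & $\{5,7\},\{9,1\}$ & a cycle is closed\\\hline
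5 & 2-3,\; 4-5-6,\; 7-8,\; 9-0-1 & a cycle is closed & $\{3,7\},\{9,1\}$\\\hline
7 & 2-3,\; 4-5,\; 6-7-8,\; 9-0-1 & $\{9,1\},\{3,5\}$ & a cycle is closed\\\hline
9 & 2-3,\; 4-5,\; 6-7,\; 8-9-0-1 & $\{1,3\},\{5,7\}$ & $\{7,1\},\{3,5\}$\\\hline
\end{tabular}
\end{center}

In the third column, $y+2$ is always joined to $y+4$, so the new covering is parallel. In the fourth column, $y-2$ is always joined to $y+2$, so the new covering is nested.

Thus a nested covering has exactly four extensions, all parallel, and a parallel covering has exactly three extensions, all nested. It follows that $A_i$ has $5N_i$ coverings by two paths, all of the stated type. By rotational symmetry, each hole occurs in $N_i$ of them. \ep

\subsection{Closing the cycle}

A Hamilton cycle of $T_\ell(B)$ uses two or four spokes of level $\ell$. It splits into a covering of $A_\ell$ and a covering of $B$ that use the same pending edges.

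Two coverings by one path with the same ends always form a Hamilton cycle. By Lemma \ref{le:one}, the number of Hamilton cycles of this kind is $2^\ell a(B)$.

Two coverings by two paths with the same hole form two cycles if they pair the four spokes in the same way, and a single cycle otherwise. By Lemma \ref{le:pair}, the number of Hamilton cycles of this kind is $N_\ell\,(p(B)+c(B))$ for even $\ell$, and $N_\ell\,(n(B)+c(B))$ for odd $\ell$.

Adding the two contributions proves Theorem \ref{th:count}, and with it Theorems \ref{th:main} and \ref{th:two}. \ep

\section{Concluding remarks}

Every vertex of $C_0$ lies on three pentagons of $P_\ell$. Replacing one such vertex by a triangle turns them into hexagons and does not change the number of Hamilton cycles. This gives a second infinite family of non-Hamiltonian 3-connected projective-planar cubic graphs with faces of size at most 6, of orders $n\equiv12\pmod{20}$.

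We do not know whether these two families are the only exceptions in the projective plane. All their members have face-width at most 3, so the results above leave open that every projective fullerene graph of larger face-width is Hamiltonian.

\end{document}
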